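\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
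\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{Canonical polyadic decomposition of third-order tensors:\\ reduction to the factorization of one polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domanov and De Lathauwer proved that the Canonical Polyadic Decomposition (CPD) of a third-order tensor is unique, and computable by standard linear algebra, whenever a Khatri-Rao product of two compound matrices has full column rank. Their condition covers Kruskal's. We give a short, self-contained proof of both statements. The product of the linear forms defined by the third factor matrix turns out to be, up to scaling, the only solution of a linear system built from the minors of the tensor slices. Unique factorization of this polynomial gives uniqueness of the third factor matrix, one eigenvalue problem computes that matrix, and a closed formula gives the other two.
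\end{abstract}

\noindent\textbf{Key words.} Canonical Polyadic Decomposition, tensor, Kruskal's theorem, compound matrix, product of linear forms, prolongation

\smallskip
\noindent\textbf{AMS subject classifications.} 15A69, 15A23

\section{Introduction}

\subsection{Basic notations and terminology}
Let $\T\in\R^{I\times J\times K}$ have frontal slices $\bT_1,\dots,\bT_K\in\R^{I\times J}$. The notation $\T=[\bA,\bB,\bC]_R$ means that $\T=\sum_{r=1}^R\ba_r\circ\bb_r\circ\bc_r$, where $\ba_r,\bb_r,\bc_r$ are the columns of the \emph{factor matrices} $\bA,\bB,\bC$. The least possible $R$ is the rank $r_{\T}$, and a decomposition of that length is a \emph{Canonical Polyadic Decomposition} (CPD). The CPD is \emph{unique} if all CPDs have the same rank-$1$ terms up to order.

For a matrix $\bA$ we denote by $r_{\bA}$ its rank, by $k_{\bA}$ the largest $k$ such that any $k$ of its columns are linearly independent, by $\bA_S$ the submatrix of columns indexed by $S$, and by $\mathcal C_n(\bA)$ the \emph{compound matrix} of its $n\times n$ minors. The Khatri-Rao product $\bA\odot\bB$ has columns $\ba_r\otimes\bb_r$.

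A \emph{form} is a homogeneous polynomial in $\bx=(x_1,\dots,x_K)$; the zero form has every degree. The letter $S$ always denotes a subset of $\{1,\dots,R\}$. To a decomposition $[\bA,\bB,\bC]_R$ we attach the forms
\[
\ell_r(\bx):=\bc_r^T\bx,\qquad \ell_S:=\prod_{r\in S}\ell_r,\qquad F:=\ell_1\cdots\ell_R,
\]
and the sets
\[
\supp(\bx):=\{r:\ \ell_r(\bx)\ne0\},\qquad E_S:=\{\bx\in\R^K:\ \ell_r(\bx)=0\text{ for all }r\notin S\}.
\]
Bars mark the corresponding objects of a second decomposition. The equality $\T=[\bA,\bB,\bC]_R$ is equivalent to
\begin{equation}\label{eq:pencil}
\bT(\bx):=x_1\bT_1+\dots+x_K\bT_K=\sum_{r=1}^R\ell_r(\bx)\,\ba_r\bb_r^T .
\end{equation}

\subsection{Problem statement}
Following \cite{DD14}, we say that a CPD is found \emph{algebraically} if it is obtained from $\T$ by basic matrix operations, compound matrices, null spaces and (generalized) eigenvalue decompositions. As in \cite{DD14}, the data are exact, $R$ and $k_{\bC}$ are given, and generic vectors may be chosen. (Remark \ref{rem:generic} makes these choices deterministic.)

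If $\bA$ and $\bB$ are square and nonsingular, then $\det\bT(\bx)=\det\bA\,\det\bB\,F(\bx)$, so the columns of $\bC$ can be read off from the linear factors of a determinant. If $I<R$ or $J<R$, then $\bT(\bx)$ has no minor of degree $R$. Our task is to recover $F$ from smaller minors.

\subsection{Previous results on uniqueness and algebraic algorithms}
The subject of this paper is the main theorem of Domanov and De Lathauwer.

\begin{theorem}[{\cite[Theorem 1.7]{DD14}}]\label{thm:main}
Let $\T=[\bA,\bB,\bC]_R$ and $n:=R-k_{\bC}+2$. Suppose that
\begin{equation}\label{eq:cond}
\mathcal C_n(\bA)\odot\mathcal C_n(\bB)\ \text{ has full column rank.}
\end{equation}
Then
\begin{itemize}
\item[\textup{(i)}] $r_{\T}=R$ and the CPD of $\T$ is unique;
\item[\textup{(ii)}] the CPD of $\T$ can be found algebraically.
\end{itemize}
\end{theorem}

Condition \eqref{eq:cond} presupposes that the compound matrices are defined, that is, $n\le\min(I,J,R)$. Hence $k_{\bC}\ge2$. Also $n\ge2$, because $k_{\bC}\le R$. Theorem 1.6 of \cite{DD14} is the special case $k_{\bC}=r_{\bC}$.

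\begin{corollary}[{\cite[Corollaries 1.8 and 1.9]{DD14}}]\label{cor:kruskal}
Statements \textup{(i)} and \textup{(ii)} hold for $\T=[\bA,\bB,\bC]_R$ if
\begin{equation}\label{eq:genkruskal}
k_{\bA}+r_{\bB}+k_{\bC}\ge2R+2\quad\text{and}\quad k_{\bB}+k_{\bC}\ge R+2.
\end{equation}
In particular, they hold under Kruskal's condition $k_{\bA}+k_{\bB}+k_{\bC}\ge2R+2$.
\end{corollary}

The case $r_{\bA}=r_{\bB}=R$ of Theorem \ref{thm:main} is classical \cite{Harshman,Leurgans}, and the case $k_{\bC}=R$ is treated in \cite{JS04,DL06}. In \cite{DD14}, statement (i) is imported from \cite{PartI,PartII}, where it rests on Kruskal's permutation lemma \cite{Kruskal}. Statement (ii) is proved there in several stages. Mixed discriminants and permanental compound matrices lead to an auxiliary tensor. Its CPD gives the normals to all hyperplanes spanned by columns of $\bC$. A combinatorial search among these normals and further eigenvalue decompositions then give the factor matrices. The case $k_{\bC}<r_{\bC}$ needs an additional reduction. The construction was extended to weaker assumptions in \cite{DD17}.

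For Kruskal's condition several other proofs are available. Uniqueness has been reproved by Rhodes \cite{Rhodes}, by Lovitz and Petrov \cite{LP} under a weaker condition, and by Blomenhofer and Lovitz \cite{BL}. The last proof combines the irreducible components of $\{\bx: r_{\bT(\bx)}<n\}$ with two combinatorial lemmas. An algorithmic proof by Bhargava et al., which we know only from the accounts in \cite{BL,Sivan}, is described in \cite{BL} as similar to \cite{DD14}. Sivan \cite{Sivan} gives a polynomial-time algorithm under the Lovitz--Petrov condition. Both Kruskal's condition and the Lovitz--Petrov condition force $I+J+K\ge2R+2$. These results therefore do not contain Theorem \ref{thm:main}, which applies, for instance, to generic $6\times6\times7$ tensors of rank $9$ \cite[Example 4.7]{DD14}.

\subsection{New results}
Our contribution is a new proof of Theorem \ref{thm:main}. Let
\[
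V:=\text{the linear span of the $n\times n$ minors of }\bT(\bx).
\]
This space of forms of degree $n$ depends only on $\T$ and $n$. Both parts of the theorem come from the following statement.

\begin{proposition}\label{prop:key}
Let the assumptions of Theorem \ref{thm:main} hold and let $G$ be a form of degree $R$. Then
\begin{equation}\label{eq:system}
\text{all partial derivatives of $G$ of order $R-n$ belong to $V$}
\end{equation}
if and only if $G$ is a scalar multiple of $F=\ell_1\cdots\ell_R$.
\end{proposition}

Condition \eqref{eq:system} is a homogeneous linear system for the coefficients of $G$. Thus $F$ spans the null space of a matrix constructed from $\T$, and $\bC$ is obtained by factoring $F$. The proof uses only the Cauchy--Binet formula, Euler's identity and unique factorization of polynomials. It involves no permutation lemma, no auxiliary CPD and no combinatorial search, and it does not distinguish between $k_{\bC}=r_{\bC}$ and $k_{\bC}<r_{\bC}$.

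\subsection{Organization}
In \S\ref{sec:forms} we prove Proposition \ref{prop:key} and factor $F$. In \S\ref{sec:AB} we express $\bA$ and $\bB$ through $\T$ and $\bC$. The proof of Theorem \ref{thm:main} is completed in Subsection \ref{sub:proof}. The remaining subsections contain the proof of Corollary \ref{cor:kruskal}, a discussion of cost and an example; the theorem does not depend on them.

\subsection{Link with earlier work}
The use of $n\times n$ minors and of the Cauchy--Binet formula comes from \cite{DL06,PartI,DD14}, and so does the passage to two slice mixtures in \S\ref{sec:AB} (cf.\ \cite[Lemma 4.3]{DD14}). The solution space of \eqref{eq:system} is known as a \emph{prolongation} of $V$ \cite{SS}. The products $\ell_S$ define a \emph{star configuration}. For $K=k_{\bC}$, the fact that they determine $F$ through \eqref{eq:system} can also be deduced from the description of symbolic powers by Geramita, Harbourne and Migliore \cite[Theorem 3.1]{GHM}. Our direct argument passes through the same subspaces $E_S$ as the inductions in \cite{Kruskal,BL}, but compares degrees instead of counting incidences. Recovering linear factors from gradients is the method of Vidal, Ma and Sastry \cite{VMS}, and \eqref{eq:wedderburn} is Wedderburn's rank-one formula \cite{CFG}. What we believe to be new is the use of the prolongation to recover $F$ from a tensor, and the resulting proof. None of the works just cited is needed to follow it.

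\section{Products of linear forms}\label{sec:forms}
In this section and the next, the assumptions of Theorem \ref{thm:main} are in force.

\subsection{The span of the minors}

\begin{lemma}\label{lem:minors}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] If $|S|\ge n-1$, then $\supp(\bx)=S$ for generic $\bx\in E_S$.
\item[\textup{(ii)}] If $\T=[\bar\bA,\bar\bB,\bar\bC]_R$, zero columns being allowed, then $V\subseteq\Span\{\bar\ell_S:|S|=n\}$.
\item[\textup{(iii)}] The $\binom Rn$ products $\ell_S$ with $|S|=n$ form a basis of $V$.
\item[\textup{(iv)}] $\min(k_{\bA},k_{\bB})\ge n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At most $k_{\bC}-1$ indices lie outside $S$. Hence no $\ell_s$ with $s\in S$ is a linear combination of the $\ell_r$ with $r\notin S$, that is, no such $\ell_s$ vanishes identically on $E_S$.

(ii) By \eqref{eq:pencil}, $\bT(\bx)=\bar\bA\operatorname{Diag}(\bar\ell_1(\bx),\dots,\bar\ell_R(\bx))\bar\bB^T$. By the Cauchy--Binet formula, the vector of its $n\times n$ minors is
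\begin{equation}\label{eq:CB}
\bigl(\mathcal C_n(\bar\bA)\odot\mathcal C_n(\bar\bB)\bigr)\,\bigl[\bar\ell_S(\bx)\bigr]_{|S|=n}.
\end{equation}

(iii) For the decomposition $[\bA,\bB,\bC]_R$ the matrix in \eqref{eq:CB} has a left inverse, so the $\ell_S$ span $V$. They are linearly independent because, at a point with $\supp(\bx)=S$, the product $\ell_S$ is the only one that does not vanish.

(iv) A set of $n$ linearly dependent columns of $\bA$ or $\bB$ would give a zero column in \eqref{eq:cond}.
\end{proof}

\subsection{From the minors to the product of all forms}
We say that a form $H$ of degree $d$ has property (Z) if
\begin{equation}\tag{Z}
H(\bx)=0\quad\text{whenever}\quad|\supp(\bx)|<d .
\end{equation}
Every product $\ell_S$ has this property, and hence so does every form in $V$.

\begin{lemma}\label{lem:step}
Let $H$ be a form of degree $d$, where $n<d\le R$. If all first-order partial derivatives of $H$ have property \textup{(Z)}, then so does $H$.
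\end{lemma}

\begin{proof}
We have to show that $H$ vanishes on $E_S$ for every $S$ with $|S|=d-1$. At most $k_{\bC}-2$ indices lie outside $S$. Hence the restrictions to $E_S$ of any two of the forms $\ell_s$, $s\in S$, are linearly independent.

Let $s\in S$, $\bx\in E_S$ and $\ell_s(\bx)=0$. Then $|\supp(\bx)|<d-1$, so $\nabla H(\bx)=\mathbf 0$ by assumption, and $H(\bx)=\bx^T\nabla H(\bx)/d=0$ by Euler's identity. Taking $\ell_s$ as one of the coordinates on $E_S$, we see that $H|_{E_S}$ is divisible by $\ell_s^2$. This holds for every $s\in S$, so $H|_{E_S}$ is divisible by $\ell_S^2$. The degree of $\ell_S^2$ is $2d-2$, which exceeds $d$ because $d\ge3$. Thus $H|_{E_S}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By the product rule, the derivatives of $F$ of order $R-n$ are linear combinations of the $\ell_S$ with $|S|=n$. By Lemma \ref{lem:minors} (iii), they belong to $V$.

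Conversely, let $G$ satisfy \eqref{eq:system}. Then its derivatives of order $R-n$ have property (Z). Applying Lemma \ref{lem:step} for $d=n+1,\dots,R$, we find that its derivatives of order $R-d$ have property (Z). In particular, $G$ itself has it, which means that $G$ vanishes on each hyperplane $\ell_r=0$. These $R$ hyperplanes are distinct because $k_{\bC}\ge2$. Hence $F$ divides $G$, and the two degrees are equal.
\end{proof}

\subsection{Factorization by eigenvalue decomposition}

\begin{lemma}\label{lem:factor}
Let $S\ne\emptyset$ and $\lambda\ne0$. From the form $G=\lambda\ell_S$ the vectors $\bc_r$, $r\in S$, can be found algebraically, up to order and scaling.
\end{lemma}

\begin{proof}
Choose $\bq$ such that $G(\bq)\ne0$, and then $\bp$ such that the numbers $t_r:=-\ell_r(\bp)/\ell_r(\bq)$, $r\in S$, are distinct. Generic vectors will do, since no two of the $\ell_r$ are proportional. The $t_r$ are the roots of the known polynomial $t\mapsto G(\bp+t\bq)$, and hence the eigenvalues of its companion matrix. At $\bp+t_r\bq$ the factor $\ell_r$ vanishes and the other factors do not. Therefore
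\[
\nabla G(\bp+t_r\bq)=\lambda\,\ell_{S\setminus\{r\}}(\bp+t_r\bq)\,\bc_r
\]
is a nonzero multiple of $\bc_r$.
\end{proof}

\section{Recovery of the first two factor matrices}\label{sec:AB}
The next lemma isolates one term of \eqref{eq:pencil} by comparing two slice mixtures whose supports differ in one index. Such mixtures exist by Lemma \ref{lem:minors} (i).

\begin{lemma}\label{lem:AB}
Let $|S|=n-1$, $r\notin S$, $\supp(\bx)=S\cup\{r\}$ and $\supp(\by)=S$. Put $\bX:=\bT(\bx)$ and $\bY:=\bT(\by)$. Then
\begin{itemize}
\item[\textup{(i)}] there exist $\bu\in\ker\bY$ and $\bv\in\ker\bY^T$ with $\bv^T\bX\bu\ne0$;
\item[\textup{(ii)}] for any such $\bu,\bv$ and any decomposition $\T=[\bar\bA,\bar\bB,\bC]_R$ with third factor matrix $\bC$,
\begin{equation}\label{eq:wedderburn}
\bar\ba_r\bar\bb_r^T=\frac{\bX\bu\,\bv^T\bX}{\ell_r(\bx)\;\bv^T\bX\bu}.
\end{equation}
\end{itemize}
\end{lemma}

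\begin{proof}
(i) By Lemma \ref{lem:minors} (iv), there are $\bu,\bv$ with $\bB_S^T\bu=\bA_S^T\bv=\mathbf 0$ and $\bb_r^T\bu=\ba_r^T\bv=1$. By \eqref{eq:pencil}, $\bY\bu=\mathbf 0$, $\bY^T\bv=\mathbf 0$ and $\bv^T\bX\bu=\ell_r(\bx)\ne0$.

(ii) We have $\bY=\bA_S\mathbf D\bB_S^T=\bar\bA_S\mathbf D\bar\bB_S^T$, where $\mathbf D:=\operatorname{Diag}(\ell_s(\by))_{s\in S}$ is nonsingular. By Lemma \ref{lem:minors} (iv), the first expression has rank $|S|$. Hence $\bar\bA_S$ and $\bar\bB_S$ have full column rank, and so $\bar\bB_S^T\bu=\bar\bA_S^T\bv=\mathbf 0$. It follows that
\[
\bX\bu=\ell_r(\bx)(\bar\bb_r^T\bu)\,\bar\ba_r,\qquad
\bv^T\bX=\ell_r(\bx)(\bv^T\bar\ba_r)\,\bar\bb_r^T,\qquad
\bv^T\bX\bu=\ell_r(\bx)(\bv^T\bar\ba_r)(\bar\bb_r^T\bu),
\]
which gives \eqref{eq:wedderburn}.
\end{proof}

\section{Overall results and algorithm}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}
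(i) Let $\T=[\bar\bA,\bar\bB,\bar\bC]_R$, zero columns being allowed. By Lemma \ref{lem:minors} (ii)--(iii), the span of the $\binom Rn$ products $\bar\ell_S$, $|S|=n$, contains the $\binom Rn$-dimensional space $V$. These products therefore form a basis of $V$, and in particular no $\bar\bc_r$ is zero. Since a shorter decomposition could be padded with zero columns, $r_{\T}=R$.

By the product rule, the nonzero form $\bar F=\bar\ell_1\cdots\bar\ell_R$ satisfies \eqref{eq:system}. By Proposition \ref{prop:key}, it is proportional to $F$. By unique factorization, $\bar\bC$ equals $\bC$ up to permutation and scaling of columns. After reordering the terms and absorbing the scalars in $\bar\bA$, we have $\bar\bC=\bC$. Now \eqref{eq:wedderburn}, applied to both decompositions, gives $\bar\ba_r\bar\bb_r^T=\ba_r\bb_r^T$ for every $r$.

(ii) The coefficients of the minors of $\bT(\bx)$ are obtained by linear interpolation from the compound matrices $\mathcal C_n(\bT(\bx))$ at finitely many points. The orthogonal complement of the coefficient vectors gives linear equations for $V$, and hence the linear system \eqref{eq:system}. By Proposition \ref{prop:key}, any nonzero solution is a multiple of $F$. Lemma \ref{lem:factor} then yields $\bC$ up to permutation and scaling of columns. These operations, compensated in $\bA$ and $\bB$, preserve the assumptions, so we may regard $\bC$ as known. Finally, \eqref{eq:wedderburn} yields each $\ba_r\bb_r^T$ in factored form. Suitable $\bu$ and $\bv$ occur among the vectors of any bases of $\ker\bY$ and $\ker\bY^T$, because $\bv^T\bX\bu$ is bilinear. \qed

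\medskip
Algorithm \ref{alg} lists these steps. It solves a single eigenvalue problem, of size $R\times R$.

\begin{algorithm}[ht]
\caption{(Computation of $F$, then $\bC$, then $\bA$ and $\bB$)}\label{alg}
\begin{algorithmic}[1]
\Require $\T$, $R$ and $n$ as in Theorem \ref{thm:main}
\Ensure Factor matrices of the CPD of $\T$
\Statex \textbf{Phase 1 (Proposition \ref{prop:key}):} find $F$ up to scaling
\State Compute the span $V$ of the $n\times n$ minors of $\bT(\bx)$
\State Find a nonzero solution $G$ of the linear system \eqref{eq:system}
\Statex \textbf{Phase 2 (Lemma \ref{lem:factor}):} find $\bC$
\State For generic $\bp,\bq$, compute the eigenvalues $t_1,\dots,t_R$ of the companion matrix of $G(\bp+t\bq)$
\State $\bc_r\leftarrow\nabla G(\bp+t_r\bq)$ for $r=1,\dots,R$
\Statex \textbf{Phase 3 (Lemma \ref{lem:AB}):} find $\bA$ and $\bB$
\State For each $r$, take any $S\not\ni r$ with $|S|=n-1$, choose $\bx,\by,\bu,\bv$ as in Lemma \ref{lem:AB}, and set
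\Statex \qquad $\ba_r\leftarrow\bX\bu/(\ell_r(\bx)\,\bv^T\bX\bu)$,\qquad $\bb_r\leftarrow\bX^T\bv$
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:generic}
Each of the vectors $\bq,\bp,\bx,\by$ only has to avoid finitely many hyperplanes of a known subspace, and success can be tested: $G(\bq)\ne0$, the roots are simple, the supports are as prescribed. If $\mathbf w_0,\dots,\mathbf w_h$ is a basis of that subspace, then a hyperplane contains at most $h$ of the vectors $\sum_i\tau^i\mathbf w_i$, $\tau=1,2,\dots$. Trying these vectors in turn makes Algorithm \ref{alg} deterministic.
\end{remark}

\subsection{Proof of Corollary \ref{cor:kruskal}}
It is known that \eqref{eq:genkruskal} implies \eqref{eq:cond} \cite{PartI,PartII}; we include a proof for completeness. The inequalities \eqref{eq:genkruskal} say that $k_{\bA}\ge n+R-r_{\bB}$ and $k_{\bB}\ge n$. In particular, $n\le\min(I,J,R)$.

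Fix $S$ with $|S|=n$. Extend the columns of $\bB_S$ to a basis of the range of $\bB$ by adding columns with indices in a set $S_2$, and let $S_1$ consist of the remaining $R-r_{\bB}$ indices. Since $|S\cup S_1|\le k_{\bA}$, the columns of $\bA_{S\cup S_1}$ are linearly independent too. Hence there are matrices $\mathbf P$ and $\mathbf Q$ with
\[
\mathbf P\bA_S=\mathbf Q\bB_S=\mathbf I_n,\qquad \mathbf P\bA_{S_1}=\mathbf O,\qquad \mathbf Q\bB_{S_2}=\mathbf O .
\]
By the Cauchy--Binet formula, the row vector $(\mathcal C_n(\mathbf P)\otimes\mathcal C_n(\mathbf Q))(\mathcal C_n(\bA)\odot\mathcal C_n(\bB))$ has entries $\det(\mathbf P\bA_{S'})\det(\mathbf Q\bB_{S'})$, $|S'|=n$. This entry is $1$ for $S'=S$. It is $0$ otherwise, because $S'$ then meets $S_1$ or $S_2$. Thus the row space of $\mathcal C_n(\bA)\odot\mathcal C_n(\bB)$ contains every unit vector, and \eqref{eq:cond} holds.

Kruskal's condition implies \eqref{eq:genkruskal} because $r_{\bB}\ge k_{\bB}$ and $k_{\bA}\le R$. \qed

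\subsection{Discussion of the computational cost}
Theorem \ref{thm:main} makes no claim about complexity, and Algorithm \ref{alg} is designed for a short proof. System \eqref{eq:system} has $\binom{K+R-1}{R}$ unknowns, whereas the null space in \cite{DD14} involves only $\binom{K+n-1}{n}$. In the setting $K=k_{\bC}$ of the algorithms in \cite{DD14}, the large system can be avoided as follows. Let $\mathcal P_d$ be the space of forms of degree $d$. For a linear form $\varphi$, let $M_\varphi:\mathcal P_{n-1}\to\mathcal P_n/V$ be multiplication by $\varphi$.

\begin{proposition}
Let the assumptions of Theorem \ref{thm:main} hold with $K=k_{\bC}$, and let $\varphi,\psi$ be generic linear forms. Then $M_\psi$ is invertible, the eigenvalues of $M_\psi^{-1}M_\varphi$ are simple, and its eigenvectors are the products $\ell_S$ with $|S|=n-1$.
\end{proposition}

\begin{proof}
Since $K+n-2=R$, both $\mathcal P_{n-1}$ and $\mathcal P_n/V$ have dimension $\binom R{n-1}$. For $|S|=n-1$ choose $\by_S$ with $\supp(\by_S)=S$. These vectors are pairwise nonproportional, so $\psi(\by_S)\ne0$ and the numbers $\lambda_S:=\varphi(\by_S)/\psi(\by_S)$ are distinct. As $\ell_{S'}(\by_S)\ne0$ exactly when $S'=S$, the $\ell_S$ form a basis of $\mathcal P_{n-1}$, and no nonzero $g\in\mathcal P_{n-1}$ vanishes at all $\by_S$. Every form in $V$ vanishes at all $\by_S$. Hence $\psi g\in V$ implies $g=0$, and $M_\psi$ is invertible. Finally, $\varphi-\lambda_S\psi$ vanishes at $\by_S$, so it is a combination of the $K-1$ independent forms $\ell_r$, $r\notin S$. Thus $(\varphi-\lambda_S\psi)\ell_S\in V$.
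\end{proof}

Factoring these eigenvectors by Lemma \ref{lem:factor} gives all columns of $\bC$, and for fixed $n$ all matrices involved have polynomial size. This variant is dual to Phase 1 of \cite{DD14}, which computes the points $\by_S$. It is an instance of the standard eigenvalue method for polynomial systems (see \cite{TV} for its use in CPD), and the $\ell_S$ are the Lagrange polynomials of Chung and Yao \cite{CY}.

\subsection{Example}
The factor matrices of \cite[Example 4.6]{DD14} have $R=5$, $n=3$ and satisfy \eqref{eq:cond}. With $\sigma:=x_1+x_2+x_3+x_4$ they give
\[
\bT(\bx)=\begin{bmatrix}\sigma&\sigma&\sigma&x_1\\ \sigma&\sigma&\sigma+2x_2&0\\ \sigma&\sigma+3x_3&\sigma&0\\ x_4&0&0&0\end{bmatrix}.
\]

\textbf{Phase 1.} The space $V$ consists of the cubic forms that contain no $x_i^3$ and in which $x_i^2x_j$ and $x_ix_j^2$ have equal coefficients. For $G=\sum_{|\beta|=5}g_\beta\bx^\beta/\beta!$, system \eqref{eq:system} reads
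\[
g_{\alpha+3\be_i}=0,\qquad g_{\alpha+2\be_i+\be_j}=g_{\alpha+\be_i+2\be_j},\qquad|\alpha|=2,\quad i\ne j,
\]
where $\be_i$ are the unit vectors. Only the four coefficients of type $(2,1,1,1)$ survive, and they are equal. So we may take $G=x_1x_2x_3x_4\,\sigma$.

\textbf{Phase 2.} For $\bp=(1,2,3,4)^T$ and $\bq=-(1,1,1,1)^T$, the roots of $G(\bp+t\bq)$ are $1,2,3,4$ and $5/2$. The corresponding gradients are proportional to $\be_1,\be_2,\be_3,\be_4$ and $(1,1,1,1)^T$.

\textbf{Phase 3.} For the term with $\ell_r=\sigma$, take $\bx=(1,0,0,1)^T$, $\by=(1,0,0,-1)^T$ and $\bu=\bv=\be_2$. Then $\bX\bu=\bX^T\bv=(2,2,2,0)^T$ and $\ell_r(\bx)=\bv^T\bX\bu=2$. Formula \eqref{eq:wedderburn} gives $\ba_r=\bb_r=(1,1,1,0)^T$ up to scaling. The other four terms are found in the same way.

\section{Conclusion}
Under the compound matrix condition of Domanov and De Lathauwer, the minors of $\bT(\bx)$ determine the product $\ell_1\cdots\ell_R$ through a linear system. This polynomial takes over the role that the determinant plays for square nonsingular factor matrices. Its factorization gives the rank, the uniqueness and the algebraic computation of the CPD in one argument, with Kruskal's theorem as a special case. We have considered exact data only and make no claim about numerical stability.

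\begin{thebibliography}{99}

\bibitem{BL}
{\sc A.~Taveira Blomenhofer and B.~Lovitz}, {\em Border rank=rank for Kruskal tensors and a Kruskal's theorem for skew decompositions}, arXiv:2608.21562, 2026.

\bibitem{CFG}
{\sc M.~T. Chu, R.~E. Funderlic, and G.~H. Golub}, {\em A rank-one reduction formula and its applications to matrix factorizations}, SIAM Rev., 37 (1995), pp.~512--530.

\bibitem{CY}
{\sc K.~C. Chung and T.~H. Yao}, {\em On lattices admitting unique Lagrange interpolations}, SIAM J. Numer. Anal., 14 (1977), pp.~735--743.

\bibitem{DL06}
{\sc L.~De~Lathauwer}, {\em A link between the canonical decomposition in multilinear algebra and simultaneous matrix diagonalization}, SIAM J. Matrix Anal. Appl., 28 (2006), pp.~642--666.

\bibitem{PartI}
{\sc I.~Domanov and L.~De~Lathauwer}, {\em On the uniqueness of the canonical polyadic decomposition of third-order tensors, Part I}, SIAM J. Matrix Anal. Appl., 34 (2013), pp.~855--875.

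\bibitem{PartII}
{\sc I.~Domanov and L.~De~Lathauwer}, {\em On the uniqueness of the canonical polyadic decomposition of third-order tensors, Part II}, SIAM J. Matrix Anal. Appl., 34 (2013), pp.~876--903.

\bibitem{DD14}
{\sc I.~Domanov and L.~De~Lathauwer}, {\em Canonical polyadic decomposition of third-order tensors: reduction to generalized eigenvalue decomposition}, SIAM J. Matrix Anal. Appl., 35 (2014), pp.~636--660.

\bibitem{DD17}
{\sc I.~Domanov and L.~De~Lathauwer}, {\em Canonical polyadic decomposition of third-order tensors: relaxed uniqueness conditions and algebraic algorithm}, Linear Algebra Appl., 513 (2017), pp.~342--375.

\bibitem{GHM}
{\sc A.~V. Geramita, B.~Harbourne, and J.~Migliore}, {\em Star configurations in $\mathbb P^n$}, J. Algebra, 376 (2013), pp.~279--299.

\bibitem{Harshman}
{\sc R.~A. Harshman}, {\em Determination and proof of minimum uniqueness conditions for PARAFAC1}, UCLA Working Papers in Phonetics, 22 (1972), pp.~111--117.

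\bibitem{JS04}
{\sc T.~Jiang and N.~D. Sidiropoulos}, {\em Kruskal's permutation lemma and the identification of CANDECOMP/PARAFAC and bilinear models with constant modulus constraints}, IEEE Trans. Signal Process., 52 (2004), pp.~2625--2636.

\bibitem{Kruskal}
{\sc J.~B. Kruskal}, {\em Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics}, Linear Algebra Appl., 18 (1977), pp.~95--138.

\bibitem{Leurgans}
{\sc S.~E. Leurgans, R.~T. Ross, and R.~B. Abel}, {\em A decomposition for three-way arrays}, SIAM J. Matrix Anal. Appl., 14 (1993), pp.~1064--1083.

\bibitem{LP}
{\sc B.~Lovitz and F.~Petrov}, {\em A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma, 11 (2023), e27.

\bibitem{Rhodes}
{\sc J.~A. Rhodes}, {\em A concise proof of Kruskal's theorem on tensor decomposition}, Linear Algebra Appl., 432 (2010), pp.~1818--1824.

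\bibitem{SS}
{\sc J.~Sidman and S.~Sullivant}, {\em Prolongations and computational algebra}, Canad. J. Math., 61 (2009), pp.~930--949.

\bibitem{Sivan}
{\sc S.~Sivan}, {\em Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz--Petrov generalization}, arXiv:2609.13693, 2026.

\bibitem{TV}
{\sc S.~Telen and N.~Vannieuwenhoven}, {\em A normal form algorithm for tensor rank decomposition}, ACM Trans. Math. Software, 48 (2022).

\bibitem{VMS}
{\sc R.~Vidal, Y.~Ma, and S.~Sastry}, {\em Generalized principal component analysis (GPCA)}, IEEE Trans. Pattern Anal. Mach. Intell., 27 (2005), pp.~1945--1959.

\end{thebibliography}
\end{document}
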